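# The orders of semisymmetric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is semisymmetric if it is regular and edge-transitive but not vertex-transitive. In 1967 Folkman asked which integers are orders of semisymmetric graphs. We answer this question completely, by an explicit arithmetic criterion. It follows that the number of $n\le x$ for which there is no semisymmetric graph on $2n$ vertices is asymptotic to $e^{-\gamma}x/\log\log\log x$. The proof uses the classification of finite simple groups.

## 1. Introduction

A semisymmetric graph is bipartite with two parts of equal size. Let $\mathcal F$ be the set of $n$ for which a semisymmetric graph on $2n$ vertices exists. Folkman [8] raised the problem of determining $\mathcal F$. The following was known, where $p,\ell$ denote primes.

- Folkman [8] proved that $n\notin\mathcal F$ if $n<10$, $n=p$ or $n=p^2$. He proved that $\mathcal F$ contains every even $n\ge10$, and every odd $n$ divisible by $p^3$, by $p\ell$ with $p\mid\ell-1$, or by $p\ell^2$ with $p\mid \ell+1$.
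- Ivanov [12] proved that $15\notin\mathcal F$.
- Du and Xu [5] classified the semisymmetric graphs of order $2p\ell$.
- Conder and Verret [2] found all connected edge-transitive bipartite graphs on at most 63 vertices.

Conder and Verret [2, §6] report that Folkman's two general questions, on orders and valencies, "remain open (and might never be answered)". We settle the question on orders. We do not prescribe the valency.

Write $\binom dk_q$ for the Gaussian binomial coefficient. For $\varepsilon=\pm1$ put
$$N_k=N_k(m,\varepsilon,q)=\prod_{i=0}^{k-1}\frac{(q^{m-i}-\varepsilon)(q^{m-i-1}+\varepsilon)}{q^{i+1}-1}.$$
This is the number of totally singular $k$-spaces in a $2m$-dimensional quadratic space of type $\varepsilon$ over $\mathbb F_q$. Let $\mathcal E$ consist of the following integers.

| | Integers | Parameters |
|---|---|---|
| (E1) | $91,\ 1463,\ 1891$ | |
| (E2) | $\operatorname{lcm}\big(\binom mj,\binom mk\big)$ | $1\le j<k<m/2$ |
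| (E3) | $3\binom m4,\ 15\binom m6$ | $m\ge13$ |
| (E4) | $\operatorname{lcm}\big(\binom dj_q,\binom dk_q\big)$ | $1\le j<k\le d/2$, $q$ a prime power |
| (E5) | $\binom{r+1}2\binom d2_r$ | $d\ge3$, $r\equiv1\pmod 4$ prime |
| (E6) | $\dfrac{(q^{2m}-1)(q^{2m-2}-1)}{(q-1)(q^2-1)}$ | $m\ge3$, $q=2^f\ge2$ |
| (E7) | $\operatorname{lcm}(N_j,N_k)$ | $1\le j<k\le3$, $m\ge4$, $\varepsilon=\pm1$, $q=2^f\ge2$ |

**Theorem 1.** *There is no semisymmetric graph on $2n$ vertices if and only if one of the following holds:*

- *(a) $n\in\{2,4,6,8\}$;*
- *(b) $n$ is the square of an odd prime;*
- *(c) $n$ is odd, $\gcd(n,\varphi(n))=1$, and no member of $\mathcal E$ divides $n$.*

*For every other $n$ there is a connected semisymmetric graph on $2n$ vertices.*

**Corollary 2.** *The number of $n\le x$ with $n\notin\mathcal F$ is $(e^{-\gamma}+o(1))\,x/\log\log\log x$, where $\gamma$ is Euler's constant.*

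The main new assertion is nonexistence in case (c). We know of no earlier nonexistence result, for unrestricted valency, in which $n$ has three or more distinct prime factors. For example, the theorem gives $255=3\cdot5\cdot17\notin\mathcal F$, whereas $\binom{95}2=5\cdot19\cdot47\in\mathcal F$.

In the tables of Du and Xu, reproduced in [6], the values with $\gcd(n,\varphi(n))=1$ are $35$, $91$ and $1891$, all in $\mathcal E$. The order $154$ attributed to them in [2, §6] does not occur in those tables, and Theorem 1 excludes it.

**Method.** We start from the idea of Gan, Liu and Xia [9], who study graphs on whose two sides an almost simple group acts primitively. They reduce semisymmetry to the question whether a double coset can be inverted by an automorphism, and they determine the two stabilizers from the arithmetic of their indices. We extend this to stabilizers that need not be maximal or of equal order, and show that in case (c) every relevant double coset can be inverted (Section 4). We then combine these inversions across the generalized Fitting subgroup of an arbitrary edge-transitive group (Section 5).

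Removing and duplicating twin vertices is a standard device [2, 8, 19]. Inversion on an abelian group goes back to [8]. Related structure theory for graphs of square-free order appears in [14].

## 2. Preliminaries

A *bigraph* is a finite bipartite graph $\Gamma=(U,W,E)$ with specified sides, $E\subseteq U\times W$, and no isolated vertices. Let $\operatorname{Aut}^+\Gamma$ be its group of side-preserving automorphisms. We call $\Gamma$ *edge-transitive* if this group is transitive on $E$. A *duality* is an automorphism interchanging $U$ and $W$.

Two vertices are *twins* if they have the same neighbours. A bigraph is *reduced* if no two distinct vertices are twins. Identifying twins gives the *reduction* of a bigraph.

**Lemma 3.** *The following are equivalent.*

1. *$n\in\mathcal F$.*
2. *There is a reduced edge-transitive bigraph with no duality whose side sizes divide $n$.*
3. *There is a connected bigraph as in 2.*
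4. *There is a connected semisymmetric graph on $2n$ vertices.*

*Proof.* (1⇒2) The two vertex orbits of a semisymmetric graph make it an edge-transitive bigraph with no duality. Its twin classes have constant size on each side. A duality of the reduction would force these two sizes to be equal, and would therefore lift.

(2⇒3) All components are isomorphic by side-preserving maps. Take one of them.

(3⇒4) Replace each vertex of $U$ by $n/|U|$ twins and each vertex of $W$ by $n/|W|$ twins. The result is connected, edge-transitive and regular. If it were vertex-transitive, it would have a duality, and so would its reduction.

(4⇒1) is trivial. ∎

In particular, $\mathcal F$ is closed under taking multiples.

For groups of Lie type, $q=r^f$ with $r$ prime, and $\Phi_e=\Phi_e(q)$ is the value of the $e$th cyclotomic polynomial. We treat $A_5$, $A_6$, $A_8$, $G_2(2)'$, ${}^2G_2(3)'$ as $\mathrm{PSL}_2(4)$, $\mathrm{PSL}_2(9)$, $\mathrm{PSL}_4(2)$, $\mathrm{PSU}_3(3)$, $\mathrm{PSL}_2(8)$, respectively. We count the Tits group as sporadic. We use the following known results.

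**(F1) Tits' lemma** [10, §2.6]. If a subgroup $L$ of a simple group of Lie type contains a Sylow $r$-subgroup, then $O^{r'}(P)\le L\le P$ for some parabolic subgroup $P$. Here $O^{r'}(P)$ is the subgroup generated by the $r$-elements of $P$.

**(F2) Odd index in odd characteristic** [13, 16, 17]. Let $T\ne\mathrm{PSL}_2(q)$ be simple of Lie type with $r$ odd, and let $M$ be a maximal subgroup of odd index. If $M$ is parabolic, then either $T=\mathrm{PSL}_d(q)$, or $T=E_6(q)$ and $M$ has Levi type $D_5$. If $M$ is not parabolic, then $r^2$ divides $|T:M|$.

The last statement is read off from the cited lists, with the orthogonal groups of dimensions 5 and 6 included. The non-parabolic entries are as follows.

- Subfield subgroups with $q=q_0^c$, $c\ge3$. The index is divisible by $q/q_0$.
- Stabilizers of nondegenerate subspaces, or of decompositions into two summands. The index is divisible by $q^2$.
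- Stabilizers of decompositions into $b\ge3$ summands. The exponent of $r$ in the index is at least $\binom b2-\frac{b-1}2$, except for orthogonal decompositions into $b\ge5$ points, where it is at least $\lfloor(b-1)^2/4\rfloor-\frac{b-1}2$.
- The subgroups $\mathrm{Sp}_6(2)<\Omega_7(r)$, $\Omega_8^+(2)<\mathrm P\Omega_8^+(r)$ and $M_{10}<\mathrm{PSU}_3(5)$. The index is divisible by $r^2$.
- The remaining entries for exceptional groups. The $r$-part of the index is $q^2$ for $2\times\mathrm{PSL}_2(q)<{}^2G_2(q)$, and at least $r^3$ otherwise.

**(F3) Sporadic groups** [1, 3, 15]. The odd square-free indices of maximal subgroups of sporadic simple groups are the following.

| $M_{11}$ | $M_{22}$ | $M_{23}$ | $M_{24}$ | $J_1$ |
|---|---|---|---|---|
| 11, 55, 165 | 77, 231 | 23, 253, 1771 | 759, 1771, 3795 | 1045, 1463 |

**(F4) Jordan's theorems** [4, §3.3]. A primitive group containing a transposition is symmetric. A primitive group of degree at least 9 containing a double transposition contains the alternating group.

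**(F5) Zsigmondy's theorem.** If $a\ge2$, $e\ge3$ and $(a,e)\ne(2,6)$, then $a$ has order $e$ modulo some prime $s$. In particular $s\equiv1\pmod e$.

We also use Dickson's list of subgroups of $\mathrm{PSL}_2(q)$ [11, II.8.27], Witt's extension theorem, and the standard orders and automorphism groups of simple groups [3, 10].

## 3. Existence

By Lemma 3, a reduced edge-transitive bigraph with $|U|\ne|W|$ shows that $\operatorname{lcm}(|U|,|W|)\in\mathcal F$. The next two lemmas use this observation. The first largely overlaps with [8].

**Lemma 4.** *$\mathcal F$ contains $a^2b$ for all $a\ge2$, $b\ge3$; the product $p\ell$ for odd primes with $p\mid\ell-1$; and every even $n\ge10$.*

*Proof.* The vertex–edge incidence bigraph of an arc-transitive graph of valency at least 3 is reduced and edge-transitive, with unequal sides. Apply this to three graphs:

- the $b$-cycle with each vertex replaced by $a$ twins, which has $ab$ vertices and $a^2b$ edges;
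- the Cayley graph of $\mathbb F_\ell$ whose connection set is the multiplicative subgroup of order $2p$, which has $\ell$ vertices and $p\ell$ edges;
- the Cartesian product of two triangles, which has 9 vertices and 18 edges.

This proves the first two assertions, and shows that $12,16,18\in\mathcal F$.

For a prime $p\ge5$, let $U=\mathbb F_p$ and let $W$ consist of the $2p$ images of the set of nonzero squares under $\mathrm{AGL}_1(p)$. Membership defines a reduced edge-transitive bigraph, so $2p\in\mathcal F$. Every even $n\ge10$ is divisible by 12, 16, 18 or such a $2p$. ∎

**Lemma 5.** *The integers (E2)–(E7) lie in $\mathcal F$.*

*Proof.* For (E2), (E4), (E6) and (E7), use inclusion between, respectively:

- $j$-subsets and $k$-subsets of an $m$-set;
- $j$-spaces and $k$-spaces of $\mathbb F_q^d$;
- points and totally isotropic lines of a symplectic $2m$-space;
- totally singular $j$-spaces and $k$-spaces of a quadratic $2m$-space.

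These bigraphs are reduced and edge-transitive. In the first three cases the sides clearly have different sizes. In the last, $N_2/N_1\ge q^3-1$. The ratio $N_3/N_2$ exceeds 1 if $m\ge5$, and equals $1+\varepsilon q/(q^2+q+1)$ if $m=4$. So $N_1,N_2,N_3$ are distinct.

For (E3), let $b\in\{2,3\}$. Let $U$ be the set of $b$-edge matchings in $K_m$, and $W$ the set of $2b$-subsets. Join $\mu$ to $B$ if $B\cap\operatorname{supp}\mu$ is the union of $b-1$ edges of $\mu$. The group $S_m$ is edge-transitive.

A point lies in a proportion $(b-1)/b$ of the neighbours of $\mu$ if it belongs to $\operatorname{supp}\mu$, and in a proportion $2/(m-2b)<1/2$ otherwise. So the neighbours determine the support, and then the edges $\operatorname{supp}\mu\setminus B$. The same count recovers $B$ from the supports of its neighbours. Thus the bigraph is reduced.

For (E5), let $U$ be the set of unordered pairs of points of $\mathrm{PG}(d-1,r)$, and $W$ the set of lines. Then $|U|=\binom{r+1}2|W|$. Join a pair to each line containing exactly one of its points. The group $\mathrm{PGL}_d(r)$ is edge-transitive. The points of a pair are the only points lying on at least three of its neighbours. The neighbours of a line form the complete bipartite graph between that line and its larger complement. So this bigraph is also reduced. ∎

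**Lemma 6.** *The integers (E1) lie in $\mathcal F$.*

*Proof.* Du and Xu [5, Theorem 2.8] give semisymmetric graphs of orders $2\cdot91$ and $2\cdot1891$, admitting $\mathrm{PSL}_2(13)$ and $\mathrm{PSL}_2(61)$. For 1463 we follow the proof of [9, Theorem 1.1].

The group $J_1$ has abelian Sylow 2-subgroups, no outer automorphisms, and minimal permutation degree 266. Its 1463 involutions are conjugate, and their centralizers $2\times A_5$ are maximal [3]. Let $U,W$ be two copies of the set of involutions. Let $E$ be the orbit of a pair $(s,t)$ of distinct commuting involutions. This bigraph has valency 15, and is reduced by primitivity.

We have $(t,s)\notin E$. Otherwise some element, and hence some 2-element $g$, interchanges $s$ and $t$. Then $\langle s,t,g\rangle$ is a nonabelian 2-group.

The group $\operatorname{Aut}^+\Gamma$ is faithful and primitive on each side, of degree $7\cdot11\cdot19$. By the O'Nan–Scott theorem it is almost simple. Its socle $S$ contains $J_1$, since $\operatorname{Out}S$ is solvable. We claim that $S=J_1$.

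If $S=A_m$, then $m\ge266$. Both actions have degree less than $\binom m2$, so both are natural [4, Theorem 5.2A]. This is incompatible with valency 15.

If $S$ is of Lie type, it is not $\mathrm{PSL}_2(q)$, by Dickson's list. So the stabilizer is parabolic, by (F1) and (F2). Its index is a product of values $\Phi_e(q)$ and is $1$ modulo $q$. Hence $q\in\{2,17,43\}$. These numbers have orders $18,9,9$ modulo 19. The factor $\Phi_e(q)$ divisible by 19 is therefore $\Phi_{18}(2)=57$ or exceeds 1463, which is impossible.

So $S=J_1$ by (F3), and $\operatorname{Aut}^+\Gamma=J_1$. A duality would generate with $J_1$ a group $J_1\times\langle z\rangle$. The duality $z$ preserves stabilizers, so it interchanges the two copies of each involution. This gives $(t,s)\in E$, a contradiction. ∎

Lemmas 4–6 show that every $n$ outside (a)–(c) lies in $\mathcal F$.

## 4. Inverting double cosets in simple groups

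**In Sections 4 and 5, $n$ satisfies condition (c).** Thus $n$ is odd and square-free, and has no prime divisors $p,\ell$ with $p\mid\ell-1$. In particular, none of $21,39,55,155,253$ divides $n$. By (F5),
$$3\mid n\ \Longrightarrow\ \Phi_3(q)\nmid n.\tag{1}$$

An *$n$-subgroup* is a proper subgroup whose index divides $n$. It contains a Sylow 2-subgroup.

**Definition.** Let $L,R$ be subgroups of a simple group $T$. Consider a central extension $\widetilde T$ of $T$, and transitive $\widetilde T$-sets $X,Y$ with equivariant maps onto the coset spaces $[T:L]$ and $[T:R]$. Let $L_x$ and $R_y$ be the stabilizers in $T$ of the images of $x$ and $y$. Call $(x,y)$ *relevant* if an automorphism of $T$ maps $(L,R)$ to $(L_x,R_y)$.

A *reversal* for $(L,R)$ consists of such data together with bijections $\alpha:X\to Y$ and $\beta:Y\to X$ satisfying
$$(\beta(y),\alpha(x))\in(x,y)^{\widetilde T}\quad\text{for every relevant }(x,y).$$

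The existence of a reversal is symmetric in $L,R$ and invariant under $\operatorname{Aut}T$. If $X=Y$ and the two members of every relevant pair are interchanged by an element of $\widetilde T$, then the identity maps give a reversal.

**Proposition 7.** *Let $T$ be a nonabelian simple group with an $n$-subgroup.*

- *(i) Every $n$-subgroup $L$ lies in a unique maximal subgroup $\widehat L$, and $|T:\widehat L|$ is independent of $L$.*
- *(ii) Every pair of $n$-subgroups $L,R$ with $\widehat L\ne\widehat R$ has a reversal.*
- *(iii) $\gcd(n,|\operatorname{Out}T|)=1$.*

We prove (i) and (ii) family by family, and (iii) in §4.7.

### 4.1. Sporadic groups and $A_7$

The maximal subgroups of odd index in $A_7$ have indices $7,15,21,35$, and 35 occurs in (E2). Together with (F3) and (E1), this leaves the following maximal $n$-subgroups:
$$M_{10}<M_{11},\quad 2^4{:}A_6<M_{22},\quad M_{22}<M_{23},\quad A_6<A_7,\quad \mathrm{PSL}_3(2)<A_7.$$
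The last two cannot both occur, since $105\nmid n$.

Proper subgroups of odd index in $A_6$, $M_{22}$ and $\mathrm{PSL}_3(2)$ have index divisible by 15, 77 and 7, respectively. A nonmaximal $n$-subgroup would therefore force $55$, $253$ or $105$ to divide $n$. This proves (i).

The five actions are 2-transitive, except that $M_{22}$ has subdegrees $1,16,60$. So all orbitals are self-paired, and the identity gives a reversal when $L,R$ are conjugate.

The two classes of $\mathrm{PSL}_3(2)$ in $A_7$ are covered by the following observation.

**(D)** Suppose that $T$ is 2-transitive of odd degree on $X=[T:L]$ and $Y=[T:R]$, and that an automorphism interchanges the classes of $L$ and $R$. It induces bijections $\alpha,\beta$ such that $(x,y)\mapsto(\beta(y),\alpha(x))$ permutes the $T$-orbits on $X\times Y$. The inner product of the permutation characters shows that there are at most two orbits. If there are two, their sizes differ because $|X\times Y|$ is odd. So each orbit is preserved, and we have a reversal.

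### 4.2. $A_m$ with $m\ge9$

The number of partitions of an $ab$-set into $b$ blocks of size $a$ is
$$I(a,b)=\prod_{j=2}^b\binom{ja-1}{a-1}.$$
Suppose that $a,b\ge2$ and $I(a,b)\mid n$. If $a\ge3$, the factor $\binom{2a-1}{a-1}$ is a multiple of $2a-1$, so it belongs to (E2). Hence $a=2$. Since $21\nmid n$, also $b\le3$.

Let $L$ be an $n$-subgroup. It contains a double transposition, so by (F4) and the preceding paragraph it is intransitive.

Central binomial coefficients are even. So by (E2) there is a single $k<m/2$, independent of $L$, such that every proper nonempty $L$-invariant subset has size $k$ or $m-k$. If there were three or more orbits, then $m=3k$ and the even number $\binom{3k}k\binom{2k}k$ would divide $n$. Thus $L$ has two orbits. Let $M$ be their stabilizer in $A_m$.

If $L$ were imprimitive on an orbit, then $3\binom m4$ or $15\binom m6$ would divide $n$. For $m\ge13$ this is excluded by (E3). For $9\le m\le12$ these numbers are even or divisible by 9. So $L$ is primitive on both orbits.

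If $k=1$, then $m\mid n$, so $m\ge11$ and (F4) gives $L=M$. If $k\ge2$, then $L$ induces a subgroup of odd index in the symmetric group on each orbit. By (F4) it induces the whole symmetric group. Since $A_{m-k}$ is not a composition factor of $S_k$, we get $A_{m-k}\le L$, and again $L=M$. This proves (i).

Any two $k$-sets are interchanged by a permutation. We can make it even by using a transposition inside one of the four regions of their Venn diagram. This proves (ii).

### 4.3. $\mathrm{PSL}_2(q)$ with $q\ge7$ odd

By Dickson's list, an $n$-subgroup $L$ is dihedral of order dividing $q\pm1$, is one of $A_4,S_4,A_5$, or is a subfield subgroup.

If $q\ne r$, then $q/r$ divides $|L|$. Since the index is odd, this forces $q=r^2$ and $L=\mathrm{PGL}_2(r)$.

If $q=r$, then $r$ divides the index. So the index is coprime to $r-1$, and $r-1$ divides $|L|$. For dihedral $L$ this gives $|L|=r-1$ and $r\equiv1\pmod4$. Otherwise $r-1$ divides 24 or 60, and oddness of the index leaves
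$$(r,L)=(7,S_4),\ (11,A_5),\ (13,A_4),\ (61,A_5).$$
The last two have indices 91 and 1891, which are excluded by (E1).

Three cases remain. In each, all $n$-subgroups have the same order, so (i) holds.

**Case 1: $q\in\{7,11\}$ and the index is $q$.** There are two classes, interchanged by $\mathrm{PGL}_2(q)$. Both actions are 2-transitive. Use the identity or (D).

**Case 2: $q=r^2$ and $L\cong\mathrm{PGL}_2(r)$.** Again there are two classes, interchanged by $\mathrm{PGL}_2(q)$. They are the stabilizers of the two orbits of nonsingular points of $T=\Omega_4^-(r)$.

Let $Q$ be the quadratic form and let $x,y$ be nonsingular vectors. The Witt index is 1, so $\langle x,y\rangle^\perp$ contains a nonsingular vector. The reflection in this vector, together with $-1$ and $T$, generates $\mathrm O_4^-(r)$. Hence $T$ and $\mathrm O_4^-(r)$ have the same orbits on pairs of nonsingular points.

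For points in the same orbit, scale so that $Q(x)=Q(y)$. Witt's theorem interchanges them.

For points in different orbits, let $\alpha,\beta$ be induced by a fixed similarity $\delta$ with nonsquare multiplier $\nu$. Scale so that $Q(y)=\nu Q(x)$. The pair $(\nu^{-1}\delta y,\delta x)$ is isometric to $(x,y)$, so Witt's theorem gives a reversal.

**Case 3: $q=r\equiv1\pmod4$ and the index is $\binom{r+1}2$.** Take $X=Y$ to be the set of 2-subsets of the projective line. The relevant pairs form one orbit of $\operatorname{Aut}T=\mathrm{PGL}_2(r)$, and so form at most two $T$-orbits.

Any two 2-subsets are interchanged by an element of $\mathrm{PGL}_2(r)$. Thus $(x,y)\mapsto(y,x)$ permutes these $T$-orbits. If it fixes them, use the identity. Otherwise let $\alpha=\beta$ be any element of $\mathrm{PGL}_2(r)\setminus T$.

### 4.4. $\mathrm{PSL}_d(q)$ with $d\ge3$ or $q$ even

We work with preimages in $\widetilde T=\mathrm{SL}(V)$, where $V=\mathbb F_q^d$. By (F1) and (F2), every $n$-subgroup $L$ is reducible. By (E4), exactly one $k$ with $1\le k\le d/2$ satisfies $\binom dk_q\mid n$. If $d=2k$, then $q$ is even, because $q^k+1$ divides $\binom{2k}k_q$.

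**Claim A.** *$L$ has exactly one proper nonzero invariant subspace.*

Two nested invariant subspaces would have dimensions $k<d-k$. The number of such flags is $\binom d{2k}_q\binom{2k}k_q$, and it divides $n$. The uniqueness of $k$ gives $d=3k$. For $k\ge2$ this number is divisible by $\Phi_{k+1}^2$. For $k=1$ it is $(q+1)\Phi_3$, so $q$ is even and $3\mid n$, contrary to (1).

Two distinct invariant subspaces must therefore be complementary. But the number $q^{k(d-k)}\binom dk_q$ of such ordered decompositions is even or divisible by $r^2$. This proves Claim A, and hence (i).

Let $A$ be the invariant subspace and $P$ its stabilizer. Then $L$ is irreducible on $A$ and on $V/A$.

**Claim B.** *Either $L\ge O^{r'}(P)$, or $k=2$, $q\in\{3,5\}$, and $L$ is the preimage in $P$ of a subgroup of index $q$ in $\mathrm{GL}(B)$, where $B\in\{A,V/A\}$ has dimension 2.*

By (F1) we may assume that $r$ divides $|P:L|$. Then $q$ is odd and $d\ne2k$.

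Let $Q\cong\operatorname{Hom}(V/A,A)$ be the unipotent radical of $P$. If $Q\not\le L$, then $Q\cap L$ has index $r$ in $Q$. Its annihilator under the trace pairing is an $L$-invariant $\mathbb F_r$-line spanned by some $\theta\in\operatorname{Hom}(A,V/A)$. The kernel and image of $\theta$ are $L$-invariant, so $\theta$ is an isomorphism. This contradicts $d\ne2k$. Hence $Q\le L$.

Suppose that $B\in\{A,V/A\}$ has dimension at least 3. The group $(L/Q)\cap\mathrm{SL}(B)$ has index dividing $n$ in $\mathrm{SL}(B)$, and is completely reducible by Clifford's theorem. If it were proper, its image in $\mathrm{PSL}(B)$ would be proper, as $\mathrm{SL}(B)$ is perfect. This would contradict Claim A for that group. So $\mathrm{SL}(B)\le L/Q$.

It follows that exactly one $B\in\{A,V/A\}$ has dimension 2, and that $L$ is the preimage of some $H<\mathrm{GL}(B)$. Let $i$ be the index of the image $\overline H$ in $\mathrm{PGL}_2(q)$. Then $r\mid i$ and $i\binom d2_q\mid n$.

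If $q\ge7$, then $\overline H\cap\mathrm{PSL}_2(q)$ is an $n$-subgroup of index $i$. Its class is $\mathrm{PGL}_2(q)$-invariant, since $i$ is odd. So Case 3 of §4.3 holds, contrary to (E5).

If $q=5$, then $i\in\{5,15\}$, and (E5) excludes 15. If $q=3$, then $i=3$. In both cases the scalars form a 2-group and so lie in $H$. Finally, $d=3$ would give $39\mid n$ or $155\mid n$, so $k=2$. This proves Claim B.

**The reversals.** Put $K=\mathrm{SL}_k(q)$, unless $k=2$ and $q\in\{3,5\}$. In that case $\mathrm{GL}_2(q)$ has exactly $q$ subgroups of index $q$, and permutes them 2-transitively. Since $q$ is odd, one of them is invariant under transposition. Take $K$ to be such a subgroup. It is transitive on nonzero vectors, because its index is coprime to $q^2-1$.

In all cases,
$$c^{\mathsf T}\in KcK\quad\text{for every }k\times k\text{ matrix }c.\tag{2}$$
For $K=\mathrm{SL}_k(q)$, this holds because every double coset contains a diagonal matrix. For the other choice, the matrices of rank one form one double coset, and the invertible matrices form the two double cosets $K$ and $\mathrm{GL}_2(q)\setminus K$.

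Let $X$ be the set of classes $Ka$, where $a$ is a $k\times d$ matrix of rank $k$. Let $X^*$ be the set of classes $bK$, where $b$ is a $d\times k$ matrix of rank $k$. The group $\mathrm{SL}(V)$ acts transitively on these sets by $a\mapsto ag$ and $b\mapsto g^{-1}b$.

By Claim B, each $n$-subgroup contains the stabilizer of a member of $X$ or $X^*$ lying over its invariant subspace. Here we use that for $q\in\{3,5\}$, an odd-index subgroup of $P$ containing $O^{r'}(P)$ equals $P$.

Suppose first that $L$ and $R$ fix subspaces of the same dimension. Applying inverse transposition if necessary, we use $X$ on both sides. A relevant pair consists of $K$-classes of bases of distinct $k$-spaces $A,B$. It has representatives
$$(c_1,\dots,c_i,a_1,\dots,a_t),\qquad(c_1,\dots,c_i,b_1,\dots,b_t),$$
where the $c_j$ form a basis of $A\cap B$ and $t\ge1$. For $K=\mathrm{SL}_k(q)$, obtain these by rescaling $a_1$ and $b_1$. Otherwise use the transitivity of $K$ on nonzero vectors.

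The involution of $A+B$ fixing each $c_j$ and interchanging $a_j$ with $b_j$ extends to an element of $\mathrm{SL}(V)$. Indeed, either $A+B\ne V$, or $d=2k$ and $q$ is even. So the identity gives a reversal.

Suppose next that the dimensions are $k<d-k$. Use $X$ and $X^*$, with $\alpha,\beta$ given by transposition. The $\mathrm{GL}(V)$-orbit of a pair $(a,b)$ of full-rank matrices is determined by $ab$, as one sees by reducing $a$ to $(I\ \,0)$.

The same holds for $\mathrm{SL}(V)$. Indeed, choose $v\in\ker b$ outside the row space of $a$, and a functional $\psi$ vanishing on that row space with $\psi(v)=1$. For each $\lambda\ne0$, the map $z\mapsto z+(\lambda-1)\psi(z)v$ fixes $(a,b)$ and has determinant $\lambda$.

Thus the orbit of $(Ka,bK)$ is determined by $KabK$. Transposition replaces $ab$ by $(ab)^{\mathsf T}$, so (2) proves (ii).

### 4.5. Other groups in odd characteristic, and exceptional groups

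In odd characteristic, (F2) leaves only $E_6(q)$ with index
$$\frac{(q^9-1)(q^{12}-1)}{(q-1)(q^4-1)}.$$
This is divisible by $\Phi_3^2$, so it does not divide $n$.

Let $q$ be even. By (F1), every $n$-subgroup lies in a maximal parabolic subgroup. For types $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$, the order formulas show that every maximal parabolic index is divisible by $\Phi_3\Phi_6$, with one exception. The exception is $E_7$ with Levi type $E_6$, whose index is divisible by $\Phi_2^3$. Since $3\mid\Phi_3\Phi_6$, all these cases contradict (1) or square-freeness. For ${}^2F_4(q)$, both indices are divisible by $q^3+1$, and hence by 9.

This leaves $T=\mathrm{Sz}(q)$. An $n$-subgroup lies between a Sylow 2-subgroup $S$ and its normalizer $SH$, where $H$ is a torus. So (i) holds, with index $q^2+1$. Take $X=Y=[T:S]$. Every $(S,S)$-double coset outside $SH$ contains an element $hw$, where $h\in H$ and $w$ is an involution inverting $H$. Then $hw$ is an involution, so the corresponding orbital is self-paired. This proves (ii).

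### 4.6. Other classical groups in characteristic 2

By (F1), a maximal $n$-subgroup is the stabilizer of a totally isotropic or totally singular $k$-space. We restrict $k$ by counting the factors $\Phi_2=q+1$ in its index.

For $\mathrm{PSU}_d(q)$ the index is
$$\prod_{i=d-2k+1}^d\big(q^i-(-1)^i\big)\Big/\prod_{i=1}^k(q^{2i}-1).$$
It is divisible by $\Phi_2^k$, so $k=1$.

For $\mathrm{Sp}_{2m}(q)$ the index is $\prod_{i=0}^{k-1}(q^{2m-2i}-1)/(q^{i+1}-1)$. It is divisible by $\Phi_2^{\lceil k/2\rceil}$, so $k\le2$. If $m\ge3$, then (E6) gives $k=1$. If $m=2$, both indices equal $(q+1)(q^2+1)$, and the index of a Borel subgroup is divisible by $\Phi_2^2$.

For $\Omega_{2m}^\varepsilon(q)$ with $m\ge4$, the case $k=m$ has index $\prod_{i=1}^{m-1}(q^i+1)$, which is divisible by $\Phi_2^2$. Otherwise the index is $N_k$, in which $\Phi_2$ has multiplicity
$$2\,\#\{0\le i<k:\varepsilon=(-1)^{m-i}\}-\lfloor k/2\rfloor.$$
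So $k\le3$, and $k=2$ if $\varepsilon=(-1)^m$. By (E7), only one value of $k$ occurs. For $\varepsilon=1$ and $(m,k)=(4,2)$ or $(5,3)$, the index is divisible by $\Phi_4^2$. Consequently
$$\varepsilon=1\ \Longrightarrow\ m\ge5\text{ and }m>2k.\tag{3}$$

Distinct maximal parabolics containing a common Sylow 2-subgroup have distinct types. So (i) follows in all these cases, and (F1) gives $L\ge O^{2'}(\widehat L)$. We now construct the reversals.

**Unitary groups.** Let $\widetilde T=\mathrm{SU}_d(q)$, and let $X=Y$ be the set of nonzero isotropic vectors. A vector stabilizer is $O^{2'}(P)$ for the corresponding parabolic $P$, so the required maps exist. Automorphisms preserve perpendicularity. Hence either all relevant pairs are perpendicular, or none are.

In the first case, Witt's theorem gives an isometry interchanging $x$ and $y$. A suitable odd power of it is a 2-element, and has determinant 1 because $q+1$ is odd. So the identity gives a reversal.

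In the second case, let $\alpha=\beta$ be conjugation of coordinates in an orthonormal basis. The pair $(\bar y,\bar x)$ is isometric to $(x,y)$. Apply Witt's theorem, and correct the determinant on the nonzero nondegenerate space $\langle x,y\rangle^\perp$.

**Symplectic and orthogonal groups.** Let $X_k$ be the set of nonzero products $a_1\wedge\dots\wedge a_k$ representing totally isotropic, respectively totally singular, $k$-spaces. The group $T$ is transitive on $X_k$.

The stabilizer $T_x$ is normal in the corresponding parabolic $P$. It is an extension of the unipotent radical by $\mathrm{SL}_k(q)\times\mathrm{Sp}_{2m-2k}(q)$ or $\mathrm{SL}_k(q)\times\Omega^\varepsilon_{2m-2k}(q)$. So it is generated by 2-elements, except when $(m,k,\varepsilon)=(4,3,-1)$. In that case $|T_x:O^{2'}(P)|=q+1$, and $q+1$ divides $|T:P|$. If $P=\widehat L$, square-freeness then makes $|P:L|$ coprime to $q+1$. Thus $T_x\le L$ in every case with $P=\widehat L$.

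Suppose that $\widehat L,\widehat R$ have the same type, and take $X=Y=X_k$. Let a relevant pair $(x,y)$ lie over subspaces $A\ne B$. Extend a basis $(c_j)$ of $A\cap B$ by vectors $(a_j)$ to a basis of $A$, and by vectors $(b_j)$ to a basis of $B$. Choose them so that the matrix of inner products $(a_i,b_j)$ is diagonal. Rescale $a_1,b_1$ so that the two bases represent $x,y$.

Fixing each $c_j$ and interchanging $a_j$ with $b_j$ is an isometry of $A+B$, since the characteristic is 2. It extends by Witt's theorem. This settles the symplectic case.

In the orthogonal case, $Z=(A+B)^\perp$ contains a nonsingular vector. Otherwise $Z$ is totally singular and is the radical of $A+B$, and $(A+B)/Z$ is hyperbolic. Then $\varepsilon=1$ and $2m-2k\le\dim Z\le m$, contrary to (3). The reflection in a nonsingular vector of $Z$ fixes $A+B$ pointwise and lies outside $T$. So the interchanging isometry can be chosen in $T$.

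It remains to treat a point stabilizer and a line stabilizer in $\mathrm{Sp}_4(q)$. Take $X=X_1$ and $Y=X_2$. In a symplectic basis, the two orbits on point–line pairs are represented by $\langle e_1\rangle$ and $\langle f_1\rangle$, each paired with $\langle e_1,e_2\rangle$. The diagonal torus multiplies the corresponding vector and wedge product by $(a^{\pm1},ab)$, with $a,b\in\mathbb F_q^*$ arbitrary.

So $T$ has exactly two orbits on $X\times Y$, distinguished by incidence. The symplectic quadrangle has a duality because $q$ is even. Lift it to bijections $\alpha,\beta$, which is possible since all fibres have size $q-1$. This is a reversal.

### 4.7. Outer automorphisms

In §§4.1–4.3, $\operatorname{Out}T$ is a 2-group. In the other surviving cases $\Phi_e(q)$ divides $n$, with $e$ as follows.

| $T$ | $\mathrm{PSL}_d$ | $\mathrm{PSU}_d$ | $\mathrm{Sp}_{2m}$, $\Omega^-_{2m}$ | $\Omega^+_{2m}$, $m\ge5$ | $\mathrm{Sz}$ |
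|---|---|---|---|---|---|
| $e$ | $d$ | $\operatorname{lcm}(2,d)$ | $2m$ | $2m-2$ | $4$ |

Let $p$ be an odd prime dividing $|\operatorname{Out}T|$. Then $p\mid ef$. Unless $q^e=64$, (F5) gives a prime $s$ modulo which $r$ has order $ef$. Then $s\mid\Phi_e(q)\mid n$ and $p\mid s-1$, so $p\nmid n$.

If $q^e=64$, the only groups in the table for which such a $p$ exists are $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_3(4)$ and $\mathrm{PSU}_6(2)$. Their indices are 9, 21 and 693, none of which divides $n$. This proves (iii) and completes the proof of Proposition 7. ∎

## 5. Nonexistence

**Proposition 8.** *Let $n$ satisfy (c). Every connected reduced edge-transitive bigraph $\Gamma=(U,W,E)$ whose side sizes divide $n$ has a duality.*

*Proof.* Put $G=\operatorname{Aut}^+\Gamma$. Since $\Gamma$ is reduced, an automorphism fixing all neighbours of a vertex fixes that vertex. So $G$ is faithful on each side, and a nontrivial normal subgroup fixes no vertex. Every orbit length of a subnormal subgroup divides $n$.

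**Step 1. The Fitting subgroup $C$ of $G$ is cyclic and semiregular, of order dividing $n$.**

Suppose that $N=O_p(G)\ne1$. All its orbits have length $p$, so every vertex stabilizer $N_v$ is normal of index $p$ in $N$.

If $N_u\ne N_w$ for one edge $(u,w)$, then this holds for every edge, and $N=N_uN_w$. So $N_u$ is transitive on $w^N$ for every neighbour $w$ of $u$. The neighbourhood of $u$ is then $N$-invariant, and the vertices of $u^N$ are twins. This is a contradiction.

Hence $N_u=N_w$ along every edge. By connectedness all these stabilizers are equal, and so trivial. Thus $|N|=p$, which proves Step 1.

**Step 2. Every component of $G$ is simple and normal in $G$.**

Let $K$ be a component, that is, a subnormal quasisimple subgroup. Then $Z(K)\le C$. Suppose that $Z\le Z(K)$ has prime order $p$. For any vertex $v$ we have $K_v\cap Z=1$, and $p\nmid|K:K_vZ|$ because $n$ is square-free. By Gaschütz's theorem [11, I.17.4], $Z$ has a complement in $K$. This is impossible, as $Z$ is central and $K$ is perfect. So $K$ is simple.

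Suppose that distinct conjugates $K_1,K_2$ of $K$ both move a vertex $v$. Then $L_i=(K_i)_v$ is a nontrivial $n$-subgroup of $K_i$, and
$$(K_1\times K_2)_v\le N_{K_1}(L_1)\times N_{K_2}(L_2)\le\widehat L_1\times\widehat L_2.$$
By Proposition 7(i), the index of the last group is a square greater than 1. It divides $n$, a contradiction.

The normal closure of $K$ fixes no vertex. So each vertex $v$ is moved by exactly one conjugate $K(v)$. If $K(u)\ne K(w)$ for one edge, then this holds for every edge. In that case $K(u)$ fixes all neighbours of $u$, and hence fixes $u$, which is false. By connectedness $K(v)$ is constant, so $K$ is normal.

**Step 3. The generalized Fitting subgroup is transitive on each side.**

By Steps 1 and 2 it has the form
$$F=C\times T_1\times\dots\times T_s,$$
with each $T_i$ nonabelian simple and normal in $G$. Since $C_G(F)=Z(F)=C$, the quotient $G/F$ embeds in
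$$\operatorname{Aut}C\times\operatorname{Out}T_1\times\dots\times\operatorname{Out}T_s.$$
This group has order coprime to $n$, by $\gcd(n,\varphi(n))=1$ and Proposition 7(iii). The number of $F$-orbits on either side divides both $n$ and $|G:F|$, so it is 1.

**Step 4. Each $T_i$ supplies a reversal.**

Fix an edge $(u,w)$, and put $L_i=(T_i)_u$ and $R_i=(T_i)_w$. These are $n$-subgroups.

If $\widehat L_i=\widehat R_i$, then edge-transitivity and connectedness show that $\widehat{(T_i)_v}$ is independent of the vertex $v$. This maximal subgroup would be normal in $T_i$, which is impossible.

So Proposition 7(ii) gives a reversal $(\widetilde T_i,X_i,Y_i,\alpha_i,\beta_i)$ for $(L_i,R_i)$.

**Step 5. The reversals combine to a duality.**

The group $\widetilde F=C\times\prod\widetilde T_i$ acts on $\Gamma$ through $F$. It acts transitively on
$$X=C\times\prod X_i\qquad\text{and}\qquad Y=C\times\prod Y_i.$$
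Choose base points of $X$ and $Y$ whose coordinates lie over the cosets $L_i$ and $R_i$, respectively. Their stabilizers fix $u$ and $w$. By Step 3 we obtain equivariant surjections $\pi:X\to U$ and $\rho:Y\to W$.

Define a bigraph $\widetilde\Gamma$ with sides $X,Y$ by joining $x$ to $y$ when $(\pi(x),\rho(y))\in E$. It is $\widetilde F$-invariant, and its reduction is $\Gamma$. Define bijections
$$\alpha(c,x_1,\dots,x_s)=(c^{-1},\alpha_1(x_1),\dots,\alpha_s(x_s)),$$
$$\beta(d,y_1,\dots,y_s)=(d^{-1},\beta_1(y_1),\dots,\beta_s(y_s)).$$

Let $(x,y)$ be an edge of $\widetilde\Gamma$. Its image is $(u,w)^g$ for some $g\in G$. The stabilizers in $T_i$ of these two vertices are $L_i^g$ and $R_i^g$. They are also the stabilizers of the images of $x_i$ and $y_i$ in the coset spaces, because the other factors centralize $T_i$. Since $g$ normalizes $T_i$, the pair $(x_i,y_i)$ is relevant.

So some element of $\widetilde T_i$ maps $(x_i,y_i)$ to $(\beta_i(y_i),\alpha_i(x_i))$. In the abelian factor, multiplication by $(cd)^{-1}$ maps $(c,d)$ to $(d^{-1},c^{-1})$. Hence $(\beta(y),\alpha(x))$ lies in the $\widetilde F$-orbit of $(x,y)$, and is an edge.

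Thus $\alpha\cup\beta$ is a duality of $\widetilde\Gamma$. It permutes the twin classes, and so induces a duality of $\Gamma$. ∎

*Proof of Theorem 1.* Nonexistence in cases (a) and (b) is Folkman's theorem quoted in the introduction. In case (c) it follows from Proposition 8 and Lemma 3. For every other $n$, Section 3 gives $n\in\mathcal F$, and Lemma 3 gives a connected example. ∎

## 6. Proof of Corollary 2

Erdős [7] proved that the number $C(x)$ of $n\le x$ with $\gcd(n,\varphi(n))=1$ is asymptotic to $e^{-\gamma}x/\log\log\log x$. All such $n>2$ are odd, and cases (a) and (b) contribute $O(\sqrt x)$. It therefore suffices to show that few of the integers counted by $C(x)$ have a divisor in $\mathcal E$.

For a member of $\mathcal E$ not exceeding $y$, the parameter $m$ in (E2)–(E3) and the field size in (E4)–(E7) are $O(\sqrt y)$. Every other parameter is $O(\log y)$. So $|\mathcal E\cap[1,y]|=O(y^{2/3})$, and partial summation gives
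$$\sum_{e\in\mathcal E,\ e>y}\frac1e=O(y^{-1/3}).$$
Take $y=\sqrt{\log\log x}$. Only $O(xy^{-1/3})$ integers up to $x$ have a divisor in $\mathcal E$ larger than $y$.

If $n$ is counted by $C(x)$ and has a divisor in $\mathcal E\cap[1,y]$, then it has a prime factor $p\le y$. It then has no prime factor congruent to 1 modulo $p$. By a standard sieve estimate [18], the number of integers up to $x$ with no such prime factor is $O(x/(\log x)^{1/(p-1)})$, uniformly in $p$. Summing over $p\le y$ gives $O(xye^{-y})$. Hence
$$\#\{n\le x:n\notin\mathcal F\}=C(x)+O\!\left(\frac{x}{(\log\log x)^{1/6}}\right),$$
which proves the corollary. ∎
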